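\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Gornitskii's theorem\\ on essential signatures in types $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gornitskii proved that, for a suitable ordering, the semigroup of essential signatures of an orthogonal Lie algebra is saturated and is generated in an explicit list of highest weights. We give a short proof that uses only textbook highest weight theory. Each multiplicity space for $\so_{2m+2}\supset\so_{2m}$ is a homogeneous component of a principal ideal in a polynomial ring, so its least monomials can be read off from one polynomial. This identifies the essential signatures with the classical Gelfand--Tsetlin patterns. Saturation follows at once, and the generators are obtained by truncating patterns.
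\end{abstract}

\section{Introduction}

\subsection*{The theorem}

Let $\g=\so_r(\CC)=\n_-\oplus\h\oplus\n_+$, where $r=2n$ (type $D_n$) or $r=2n+1$ (type $B_n$), and $n\ge2$. We write weights in the usual basis $\eps_1,\dots,\eps_n$, so the weight lattice is $P=\ZZ^n\cup(\ZZ+\frac12)^n$. List the positive roots $\alpha_1,\dots,\alpha_N$ in blocks. For $m=1,\dots,n-1$ in turn, take the two blocks
\[
(\eps_1-\eps_{m+1},\dots,\eps_m-\eps_{m+1}),\qquad
(\eps_1+\eps_{m+1},\dots,\eps_m+\eps_{m+1}).
\]
In type $B_n$, add a final block $(\eps_1,\dots,\eps_n)$.

Two tuples in $\ZZ_{\ge0}^N$ are compared on the last block in which they differ, by the degree lexicographic order: first by the sum of the entries, then by the first entry in which they differ.

Let $V(\lambda)$ be the irreducible module with dominant highest weight $\lambda\in P$ and highest vector $v_\lambda$. Let $f_\alpha$ be a root vector of weight $-\alpha$, and put $f^p=f_{\alpha_1}^{p_1}\cdots f_{\alpha_N}^{p_N}$ for $p\in\ZZ_{\ge0}^N$. Following Vinberg, the \emph{signature} $(\lambda;p)$ is called \emph{essential} if
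\[
f^pv_\lambda\notin\operatorname{span}\{f^{p'}v_\lambda: p'<p\}.
\]
This does not depend on the scaling of the root vectors. The vectors $f^pv_\lambda$ with $(\lambda;p)$ essential form a basis of $V(\lambda)$. Let $\Sigma\subset P\times\ZZ^N$ be the set of all essential signatures.

\begin{theorem}[Gornitskii {\cite[Theorem 2]{G19}}]\label{main}
The set $\Sigma$ is a saturated semigroup: it consists of all points of $P\times\ZZ^N$ in the convex cone that it spans. It is generated by the essential signatures with highest weights in
\[
\{\omega_1,\dots,\omega_n,\,2\omega_{n-1},\,2\omega_n,\,\omega_{n-1}+\omega_n\}\ \text{ for }D_n,
\qquad
\{\omega_1,\dots,\omega_n,\,2\omega_n\}\ \text{ for }B_n .
\]
\end{theorem}

Here the $\omega_i$ are the fundamental weights. In both types, the listed weights are exactly the nonzero dominant weights whose coordinates all lie in $\{0,\pm1\}$ or all lie in $\{\pm\frac12\}$.

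We obtain Theorem~\ref{main} together with an explicit parametrization of $\Sigma$. An \emph{array} $T$ is a sequence of rows $T^r,T^{r-1},\dots,T^2$, where $T^j$ has length $\lfloor j/2\rfloor$, and the entries of $T$ are all in $\ZZ$ or all in $\ZZ+\frac12$. For rows $\lambda,\nu,\mu$ of lengths $m+1,m,m$, write
\begin{align*}
\lambda\rhd\nu\quad&\text{if}\quad\lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\lambda_m\ge\nu_m\ge|\lambda_{m+1}|,\\
\nu\rhd\mu\quad&\text{if}\quad\nu_1\ge\mu_1\ge\nu_2\ge\dots\ge\mu_{m-1}\ge\nu_m\ge|\mu_m|.
\end{align*}
An array is a (Gelfand--Tsetlin) \emph{pattern} if $T^r\rhd T^{r-1}\rhd\dots\rhd T^2$.

To an array $T$ attach a point $\sigma(T)=(T^r;p)\in P\times\ZZ^N$ as follows. For $1\le m<n$, let $(\lambda,\nu,\mu)=(T^{2m+2},T^{2m+1},T^{2m})$. The exponent $a_i$ of $\eps_i-\eps_{m+1}$ and the exponent $b_i$ of $\eps_i+\eps_{m+1}$ are
\begin{equation}\label{sigma}
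a_i=\nu_i-\mu_i\ \ (i<m),\qquad
a_m=\nu_m-\max(\lambda_{m+1},\mu_m),\qquad
b_i=\lambda_i-\mu_i-a_i\ \ (i\le m).
\end{equation}
In type $B_n$, the exponent of $\eps_i$ is $T^{2n+1}_i-T^{2n}_i$. The map $\sigma$ is a bijection from arrays to $P\times\ZZ^N$, because the rows can be recovered from the top down: $\lambda,a,b$ determine $\mu$ and then $\nu$.

\begin{theorem}\label{patterns}
The point $\sigma(T)$ is an essential signature if and only if $T$ is a pattern.
\end{theorem}

\subsection*{Previous work}

Essential signatures were described in types $A$ and $C$ by Feigin, Fourier and Littelmann \cite{FFLA,FFLC}. Makhlin \cite{Mak} treated type $B$ with a different ordering.

The only proof of Theorem~\ref{main} that I know is the original one \cite{G19}. It first establishes a criterion for generation in terms of initial ideals. To apply the criterion, it lists the essential signatures for every generating weight and proves lifting lemmas for decompositions of signatures. It then shows by case analysis that any two decompositions are connected by quadratic moves, and checks dimension identities for pairs of generating weights. These steps are carried out once for $D_n\subset B_n$ and again for $D_n\subset D_{n+1}$.

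Molev and Yakimova \cite{MY} formalized the inductive step using the extremal projector and applied it in types $A$ and $C$. They determine the semigroup at each step with the help of the known branching rules. Gornitskii \cite{G24} later related essential signatures to least terms of lowest vectors for a subalgebra; in the orthogonal case he uses Theorem~\ref{main} as an input.

\subsection*{What is new}

The contribution of this paper is a short proof of Theorem~\ref{main}, for the same ordering and in all ranks, together with the formulation in Theorem~\ref{patterns}. We compute the essential signatures for every $\lambda$ at once, from the least monomial of the single polynomial \eqref{G}. The proof needs no computation in particular modules, no study of relations among generators, no dimension formula and no branching rule. Even the fact that $\Sigma$ is a semigroup comes out as a consequence.

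We use only the Poincar\'e--Birkhoff--Witt (PBW) theorem, complete reducibility, and the standard presentation of $V(\lambda)$ \cite[\S21.4]{Hum}: the map $u\mapsto uv_\lambda$ induces an isomorphism
\begin{equation}\label{pres}
U(\n_-)\Big/\sum_{\alpha\text{ simple}}U(\n_-)f_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}\ \cong\ V(\lambda).
\end{equation}

Several ideas are borrowed, although everything is proved below. The chain of subalgebras is Gornitskii's. Lemma~\ref{reduce} is a version of the reduction in \cite[\S1]{MY} and \cite{G24}. The equations in Lemma~\ref{indicator} are Zhelobenko's indicator system \cite{Zh}, which he used for branching problems; see also \cite{Yac} for the symplectic case and \cite{Art} for the orthogonal case. The truncation in Section~\ref{proofs} is a signed version of the decomposition of an order-preserving map into level sets \cite{St}.

\section{One step of restriction}\label{step}

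Let $\g'=\so_{2m}=\n'_-\oplus\h'\oplus\n'_+$ be the subalgebra with roots $\pm\eps_i\pm\eps_j$, $i<j\le m$. We treat two cases together:
\[
\text{case B: }\ \g=\so_{2m+1},\qquad\qquad\text{case D: }\ \g=\so_{2m+2}.
\]
In case D we allow $m=1$. Then $\g'=\h'$, and every $\mu\in\frac12\ZZ$ counts as dominant. The module of weight $\mu$ is a line, and its only signature is essential.

Name the negative root vectors outside $\g'$ as follows, for $1\le i\le m$:
\[
X_i=f_{\eps_i}\ \text{ in case B},\qquad
X_i=f_{\eps_i-\eps_{m+1}},\quad Y_i=f_{\eps_i+\eps_{m+1}}\ \text{ in case D}.
\]
\emph{In case B, omit everything below that involves $Y$, $y$ or $b$.} For $i<m$ put $F_i=f_{\eps_i-\eps_{i+1}}$, and scale the root vectors so that $X_i=[X_{i+1},F_i]$ and $Y_i=[Y_{i+1},F_i]$.

Fix a dominant $\lambda$, and put $V=V(\lambda)$ and $v=v_\lambda$. The vectors $f_\alpha$ with $\alpha$ simple are $F_1,\dots,F_{m-1},X_m,Y_m$. The corresponding numbers $\langle\lambda,\alpha^\vee\rangle$ are $k_i=\lambda_i-\lambda_{i+1}$ for $i<m$, and
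\[
k_m=2\lambda_m\ \text{ in case B},\qquad
k_m=\lambda_m-\lambda_{m+1},\quad k_{m+1}=\lambda_m+\lambda_{m+1}\ \text{ in case D}.
\]

Write $p=(q,s)$, where $q$ lists the exponents of the roots of $\g'$, and $s=(a,b)$ lists the rest. Thus
\[
f^p=f^qZ^s,\qquad Z^s=X_1^{a_1}\cdots X_m^{a_m}Y_1^{b_1}\cdots Y_m^{b_m}.
\]
The $\h'$-weight $\mu$ of $Z^sv$ is given by
\begin{equation}\label{mu}
\mu_i=\lambda_i-a_i-b_i\qquad(1\le i\le m).
\end{equation}

Let $|\cdot|$ denote the sum of the entries of a tuple. Let $\prec$ be the monomial order on the tuples $s$ that compares $(|s|,b_1,\dots,b_m,a_1,\dots,a_m)$ lexicographically. In case B this is the given order. In case D it agrees with the given order on tuples with the same value of $|a|-|b|$, and this value is determined by the $\h$-weight of $f^p$. Only monomials of equal weight matter in the definition of an essential signature. So we may compare tuples $(q,s)$ first by $\prec$ on $s$, and then by the order for $\g'$ on $q$.

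Take commuting variables $z=(x_1,\dots,x_m,y_1,\dots,y_m)$, and consider the space of polynomials
\[
R=\Bigl\{\ \sum_s\xi(Z^sv)\,\frac{z^s}{s!}\ :\ \xi\in V^*,\ \ \xi(\n'_-V)=0\Bigr\},
\]
where $s!=\prod_i a_i!\,b_i!$. Let $\Gamma(\lambda)$ be the set of $s$ such that $z^s$ is the $\prec$-least monomial of some nonzero element of $R$.

\begin{lemma}\label{reduce}
The signature $(\lambda;q,s)$ is essential if and only if $s\in\Gamma(\lambda)$ and $(\mu;q)$ is an essential signature of $\g'$.
\end{lemma}

\begin{proof}
Put $V_{\prec s}=\sum_{t\prec s}U(\g')Z^tv$, and define $V_{\preceq s}$ in the same way. We first show that
\begin{equation}\label{high}
eZ^sv\in V_{\prec s}\qquad\text{for every root vector }e\in\n'_+ .
\end{equation}
By PBW, a product of fewer than $|s|$ elements of $\g$ sends $v$ into $\sum_{|t|<|s|}U(\n'_-)Z^tv\subset V_{\prec s}$. So, modulo $V_{\prec s}$, we may permute the factors in any product of $|s|$ elements of $\g$ applied to $v$.

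Since $ev=0$, the vector $eZ^sv$ is a sum of such products. Each arises from $Z^sv$ by replacing one factor $X_i$ or $Y_i$ with its commutator with $e$. This commutator can be nonzero in only two ways.
\begin{itemize}
\item The weight of $e$ is $\eps_i+\eps_j$. Then the commutator lies in $\n_+$. We move it to the right, where it kills $v$.
\item The weight of $e$ is $\eps_i-\eps_j$ with $j>i$. Then $X_i$ is replaced by a multiple of $X_j$, or $Y_i$ by a multiple of $Y_j$. After reordering we get a multiple of $Z^tv$ with $t\prec s$.
\end{itemize}
This proves \eqref{high}. Hence the $\g'$-module $Q_s=V_{\preceq s}/V_{\prec s}$ is either zero, or irreducible with highest weight $\mu$ and highest vector the class of $Z^sv$. In particular it is spanned by the classes of the vectors $f^qZ^sv$. By induction on $s$, the space $V_{\prec s}$ is spanned by all $f^qZ^tv$ with $t\prec s$. Therefore $(\lambda;q,s)$ is essential if and only if $Q_s\ne0$ and $(\mu;q)$ is essential.

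It remains to show that $Q_s\ne0$ if and only if $s\in\Gamma(\lambda)$. By linear duality, $s\in\Gamma(\lambda)$ means that
\[
Z^sv\ \notin\ \n'_-V+\operatorname{span}\{Z^tv:t\prec s\}\ =\ \n'_-V+V_{\prec s}.
\]
This fails if $Q_s=0$. If $Q_s\ne0$, complete reducibility extends the projection $V_{\preceq s}\to Q_s$ to a $\g'$-map $V\to Q_s$. This map sends $\n'_-V+V_{\prec s}$ into $\n'_-Q_s$, and it sends $Z^sv$ to the highest vector, which is not in $\n'_-Q_s$.
\end{proof}

\begin{lemma}\label{indicator}
For $i<m$ put $L_i=x_{i+1}\partial_{x_i}+y_{i+1}\partial_{y_i}$. Then $R$ is the space of all polynomials $\varphi$ with
\begin{equation}\label{system}
L_i^{k_i+1}\varphi=0\ \ (i<m),\qquad
\partial_{x_m}^{k_m+1}\varphi=0,\qquad
\partial_{y_m}^{k_{m+1}+1}\varphi=0 .
\end{equation}
\end{lemma}

\begin{proof}
By PBW, the right $U(\n_-)$-module $M=U(\n_-)/\n'_-U(\n_-)$ has basis $\{Z^s\}$. A nonzero commutator of two of the $X$'s and $Y$'s has weight of the form $-\eps_i-\eps_j$ with $i<j\le m$. So it lies in $\n'_-$ and commutes with all the $X$'s and $Y$'s. Thus the class in $M$ of a product of $X$'s and $Y$'s does not depend on the order of the factors. We may therefore identify $M$ with the polynomial ring in commuting variables $X_i,Y_i$.

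The elements $X_m$ and $Y_m$ act on $M$ by multiplication. Since $uF_i\equiv[u,F_i]$ modulo $\n'_-U(\n_-)$, the element $F_i$ acts as the derivation $X_i\partial_{X_{i+1}}+Y_i\partial_{Y_{i+1}}$. Under the pairing $\langle z^s,Z^t\rangle=s!\,\delta_{st}$, the transposes of $F_i,X_m,Y_m$ are therefore $L_i,\partial_{x_m},\partial_{y_m}$.

By definition, $R$ is the annihilator of the kernel of the surjection $M\to V/\n'_-V$, $u\mapsto uv$. By \eqref{pres}, this kernel is $\sum_{i<m}MF_i^{k_i+1}+MX_m^{k_m+1}+MY_m^{k_{m+1}+1}$. Transposing gives \eqref{system}.
\end{proof}

We now solve these equations. Write $u_+=\max(u,0)$.

\begin{lemma}\label{solve}
Let $s$ have nonnegative integer entries, and define $\mu$ by \eqref{mu}. In case B, $s\in\Gamma(\lambda)$ if and only if
\begin{equation}\label{B}
0\le a_i\le k_i\qquad(1\le i\le m).\tag{B}
\end{equation}
In case D, put $c_0=0$, $c_i=(\lambda_{i+1}-\mu_i)_+$ for $1\le i\le m$, and $c_*=(-\lambda_{m+1}-\mu_m)_+$. Then $s\in\Gamma(\lambda)$ if and only if
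\begin{equation}\label{D}
a_i\ge c_i,\quad b_i\ge c_{i-1}\quad(i<m),\qquad
a_m\ge c_*,\qquad b_m\ge c_{m-1}+c_m.\tag{D}
\end{equation}
\end{lemma}

\begin{proof}
Give $z^s$ the multidegree $d=(d_1,\dots,d_m)$, where $d_i=a_i+b_i=\lambda_i-\mu_i$. The operators in \eqref{system} are homogeneous, so $R$ is the direct sum of its components $R_d$. We may thus fix $d$. In case B the only monomial of multidegree $d$ is $x^d$, and it satisfies \eqref{system} exactly when $d_i\le k_i$ for all $i$.

In case D, note that $c_i=(d_i-k_i)_+$ for $1\le i\le m$, and $c_*=(d_m-k_{m+1})_+$. Let $\varphi$ have multidegree $d$. The last two equations in \eqref{system} say that $y_m^{c_m}$ and $x_m^{c_*}$ divide $\varphi$.

The other equations are divisibility conditions too. For $i<m$ put $\Delta_i=x_iy_{i+1}-x_{i+1}y_i$. After inverting $x_{i+1}$, we can use $x_i,\Delta_i$ as variables in place of $x_i,y_i$, and write
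\[
\varphi=\sum_{l=0}^{d_i}\psi_l\,x_i^{\,l}\,\Delta_i^{d_i-l},
\]
where the $\psi_l$ do not involve $x_i$ or $y_i$. We have $L_i\psi_l=L_i\Delta_i=0$ and $L_ix_i=x_{i+1}$. So $L_i^{k_i+1}\varphi=0$ if and only if $\psi_l=0$ for all $l>k_i$, that is, if and only if $\Delta_i^{c_i}$ divides $\varphi$. Inverting $x_{i+1}$ does not affect this divisibility, since $x_{i+1}$ is coprime to $\Delta_i$.

The polynomials $\Delta_1,\dots,\Delta_{m-1},y_m,x_m$ are pairwise coprime. Hence $R_d$ consists of all polynomials of multidegree $d$ that are divisible by
\begin{equation}\label{G}
G=\Delta_1^{c_1}\cdots\Delta_{m-1}^{c_{m-1}}\;y_m^{c_m}\,x_m^{c_*}.
\end{equation}
The least monomial of a product is the product of the least monomials. So a monomial $z^s$ of multidegree $d$ is the least monomial of an element of $R_d$ if and only if it is divisible by the least monomial of $G$. The latter is $\prod_{i<m}(x_iy_{i+1})^{c_i}\cdot y_m^{c_m}x_m^{c_*}$, which gives \eqref{D}.
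\end{proof}

\section{Proofs of the theorems}\label{proofs}

We apply Section~\ref{step} along the chain $\so_{2n}\supset\so_{2n-2}\supset\dots\supset\so_2$. In type $B_n$ this chain is preceded by the step $\so_{2n+1}\supset\so_{2n}$.

\begin{proof}[Proof of Theorem~\ref{patterns}]
Let $T$ be an array. By the definition of $\sigma$, the weights obtained successively from $\sigma(T)$ by \eqref{mu} are the rows $T^{2m}$. In type $B_n$, condition \eqref{B} says exactly that $T^{2n+1}\rhd T^{2n}$.

Now let $(\lambda,\nu,\mu)=(T^{2m+2},T^{2m+1},T^{2m})$, and substitute \eqref{sigma} into \eqref{D}. We have $b_i=\lambda_i-\nu_i$ for $i<m$, and $b_m=\lambda_m-\nu_m+c_m$. So the inequalities for $b$ become $\nu_i\le\lambda_i-c_{i-1}$ for all $i\le m$, that is,
\[
\nu_1\le\lambda_1,\qquad\nu_i\le\min(\lambda_i,\mu_{i-1})\quad(1<i\le m).
\]
The inequalities for $a$ become $\nu_i\ge\max(\lambda_{i+1},\mu_i)$ for $i<m$, and
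\[
\nu_m\ \ge\ \max(\lambda_{m+1},\mu_m)+\max(0,-\lambda_{m+1}-\mu_m)\ =\ \max(|\lambda_{m+1}|,|\mu_m|).
\]
Thus \eqref{D} says exactly that $\lambda\rhd\nu\rhd\mu$.

So $T$ is a pattern if and only if $\sigma(T)$ satisfies the appropriate condition, \eqref{B} or \eqref{D}, at every step of the chain. These conditions force the exponents to be nonnegative and the rows to be dominant. By Lemmas~\ref{reduce} and~\ref{solve} and induction along the chain, they hold if and only if $\sigma(T)$ is an essential signature.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Saturation.} We have just seen that $\Sigma$ is cut out of $P\times\ZZ^N$ by the conditions \eqref{B} and \eqref{D} along the chain. By \eqref{mu}, all the weights occurring in them are linear functions of the signature. So each inequality bounds a linear form from below by a (possibly empty) sum of positive parts of linear forms. Such inequalities define a convex polyhedral cone. Since $\Sigma$ is the set of all lattice points of this cone, it is a saturated semigroup.

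\emph{Generation.} Let $T$ be a nonzero pattern. Its first entry $T^r_1$ bounds the absolute values of all its entries, so $T^r_1>0$. Put $\eta=1$ if the entries are integers, and $\eta=\frac12$ otherwise. Define
\[
\gamma(u)=\max(-\eta,\min(u,\eta)),\qquad\delta(u)=u-\gamma(u).
\]
Apply these functions to $T$ entry by entry. The entries of $\gamma(T)$ are all in $\{0,\pm1\}$ or all in $\{\pm\frac12\}$, and those of $\delta(T)$ are integers. Both functions are odd and nondecreasing, so they preserve all inequalities of the form $u\ge\pm u'$. Hence $\gamma(T)$ and $\delta(T)$ are patterns. Monotonicity also gives
\[
\max(u,u')=\max(\gamma(u),\gamma(u'))+\max(\delta(u),\delta(u')).
\]
The maximum in \eqref{sigma} is the only nonlinear term in the definition of $\sigma$, so
\[
\sigma(T)=\sigma(\gamma(T))+\sigma(\delta(T)).
\]
Both summands are essential by Theorem~\ref{patterns}. The top row of $\gamma(T)$ is a nonzero dominant weight with coordinates all in $\{0,\pm1\}$ or all in $\{\pm\frac12\}$, so it is one of the weights listed in Theorem~\ref{main}. The first entry of $\delta(T)$ is $T^r_1-\eta$. Induction on $2T^r_1$ completes the proof.
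\end{proof}

\section{Two complements}

\begin{remark}[Linear inequalities]
Expanding the positive parts turns \eqref{D} into the conditions $a_i,b_i\ge0$ together with
\begin{gather*}
b_i\le k_i,\qquad a_i+b_i-b_{i+1}\le k_i\qquad(i<m),\\
a_m\le k_m,\qquad b_m\le k_{m+1},\qquad a_{m-1}+b_{m-1}+a_m\le k_{m-1}+k_m .
\end{gather*}
The last inequality is omitted if $m=1$, and the $k_i$ are computed from the row $T^{2m+2}$. Taken for $1\le m<n$, together with \eqref{B} in type $B_n$, these are the inequalities of \cite[Theorems 3 and 4]{G19}. So those theorems follow as well.
\end{remark}

\begin{remark}[The list of weights is sharp]
No weight can be removed from Theorem~\ref{main} for $B_n$ with $n\ge3$, or for $D_n$ with $n\ge4$. This is clear for the fundamental weights. Any other listed weight $\lambda$ splits into nonzero dominant weights only as a sum of two spin weights, that is, weights with coordinates $\pm\frac12$. The entry $T^4_1$ is a linear function of $\sigma(T)$, and it equals $\frac12$ for every pattern whose top row is a spin weight. So $T^4_1=1$ for every decomposable element of $\Sigma$ of highest weight $\lambda$.

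Now take the pattern with $T^r=\lambda$ and $T^{j-1}_i=|T^j_{i+1}|$, where a missing entry is read as $0$. It has $T^4_1=0$ whenever $r-3>n$, which is the stated range. Its signature is therefore indecomposable.
\end{remark}

\end{document}
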